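\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,slashed}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\CT}{CT}
\newcommand{\ns}{\slashed{\nabla}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sI}{\mathsf I}
\newcommand{\sR}{\mathsf R}
\newcommand{\sF}{\mathsf F}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
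\newcommand{\fg}{\mathfrak g}

\begin{document}

\noindent{\LARGE\bf The stress-energy tensor of chiral fermions in every even
dimension and the criterion for its conservation\par}

\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}

\bigskip
\noindent{\small{\bf Abstract}.
We consider an arbitrary multiplet of left- and right-handed fermions on a globally
hyperbolic spacetime of even dimension $n$, coupled to external gauge and Yukawa fields.
Its stress-energy tensor is defined by Hadamard point splitting, with the Lagrangian
added with coefficient $-1/(n+2)$. We prove that the anomalous divergence of this tensor
is exactly the expression of Alvarez-Gaum\'e and Witten, which settles a problem left
open by Zahn, and that its trace anomaly is real and parity-even. We then determine all
multiplets which admit a conserved, locally covariant stress-energy tensor. Whenever one
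exists, the point-split tensor is already conserved. The non-existence part assumes
nothing about the counterterms beyond their local covariance.\par}

\tableofcontents

\section{Introduction}

A quantum field can act as a source in the semiclassical Einstein equations only if its
stress-energy tensor is locally covariant and conserved \cite{Wald,BFV}. Subtracting the
Hadamard singularity gives the first property, but in general it spoils the second. For
scalar fields, Moretti restored conservation by adding a term which vanishes classically
\cite{Mo}. Dappiaggi, Hack and Pinamonti did the same for a neutral Dirac field of
constant mass in four dimensions \cite[Theorem 4.1]{DHP}. They showed that the correct
term is $-\frac16 g_{\mu\nu}L$, where $L$ is the Lagrangian, and they computed the
resulting trace anomaly.

Their theorem has since been extended. Zahn showed that Dirac fields have a conserved
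stress-energy tensor in any dimension, and he brought gauge backgrounds and chiral
fermions into the locally covariant framework \cite{Z1,Z2}. For a Weyl field with a flat
gauge connection he expressed the divergence of the stress-energy tensor through a
Hadamard coefficient. He checked that this gives the expected gravitational anomaly for
$n=2$, and he left the general dimension as an open problem \cite[Section 1]{Z2}. Fr\"ob
and Zahn then treated the neutral Weyl field for $n=4$, finding a conserved tensor with
half the Dirac trace anomaly \cite{FZ}. For the chiral current, which is simpler, the
anomaly is identified in all dimensions by the Lorentzian local index theorem of B\"ar
and Strohmaier \cite{BS}.

In this paper we shall solve the problem for every even $n$, every compact gauge group,
every multiplet of Weyl fields and every position-dependent mass matrix. Theorem
\ref{main} shows that a single prescription, with $-\frac16$ replaced by $-\frac1{n+2}$,
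covers all these cases. It gives the divergence of the resulting tensor in closed form,
and it gives its trace. It also shows that the prescription is optimal: if it does not
yield a conserved tensor, then no locally covariant prescription does. Which alternative
occurs is decided by finitely many traces over the multiplet.

The expressions for the anomalies are long known from Feynman diagrams and functional
integrals. They are due to Alvarez-Gaum\'e and Witten \cite{AGW}, and they appear here in
the covariant form of Bardeen and Zumino \cite{BZ}. Leutwyler and Mallik studied the
anomalies in arbitrary dimension through the short-distance behaviour of the
external-field propagator \cite{LM}, which is close in spirit to point splitting. The
absence of parity-odd terms in the trace has been argued from the path integral
\cite{LQZ} and, for $n=4$, to fourth order in the graviton field \cite{AM}. We add two
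things. The first is a proof of these formulae for all Hadamard states on all globally
hyperbolic backgrounds. The second is the converse statement for \emph{arbitrary} locally
covariant counterterms. The cohomological arguments for the non-triviality of anomalies,
such as \cite{BDK}, concern counterterms to an effective action which are polynomial in
the derivatives of the fields. We assume neither an action, nor polynomiality, nor finite
order.

Sections \ref{classical} and \ref{quantum} describe the classical and the quantum field.
The main theorem is stated and proved in section \ref{stress}. The two geometric
computations on which it rests are carried out in the appendix.

\section{Chiral fermions: the classical setting}\label{classical}

\subsection{On the backgrounds and the associated bundles}

Throughout, $n=2\ell\ge2$ and the signature is $(-,+,\dots,+)$. We fix a compact Lie group
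$G$ with Lie algebra $\fg$, and two finite-dimensional unitary representations $V_\pm$,
one for each chirality. On $V\doteq V_+\oplus V_-$ we let $\ep$ be $\pm1$ on $V_\pm$, and
we write $\str_V\doteq\tr_V(\ep\,\cdot)$.

\begin{definition}
A {\bf background} consists of an oriented, time-oriented, globally hyperbolic
$n$-dimensional spacetime $(M,g)$ with a spin structure, a principal $G$-bundle with a
connection, and a smooth Hermitian endomorphism $\Phi$ of the bundle $E$ associated to
$V$, such that $\ep\Phi=-\Phi\ep$. An {\bf embedding} of backgrounds is an isometric
embedding with open, causally convex image, together with lifts to the spin structure and
to the principal bundle, which preserves all these data.
\end{definition}

Let $S$ be the complex spinor bundle and $\cS\doteq S\otimes E$, with the induced
connection $\nabla$. The curvature $F_{\mu\nu}$ of $E$ is anti-Hermitian. Our conventions
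are $\{\gamma_\mu,\gamma_\nu\}=2g_{\mu\nu}$,
$[\nabla_\mu,\nabla_\nu]v^a=R^a{}_{b\mu\nu}v^b$ and $R_{\mu\nu}=R^\rho{}_{\mu\rho\nu}$.
The curvature of $S$ is then $C_{\mu\nu}=\frac14R_{ab\mu\nu}\gamma^a\gamma^b$, and
$\gamma^\mu C_{\mu\nu}=\frac12R_{\mu\nu}\gamma^\mu$. In an oriented orthonormal coframe
$e^a$ we define the volume form and the chirality by
\begin{equation}\label{chir}
\vol\doteq e^0\wedge\dots\wedge e^{n-1},\qquad
\gamma^0\gamma^1\cdots\gamma^{n-1}=i^{\ell+1}\gamma_*,
\end{equation}
so that $\gamma_*^2=1$. Integrals of functions are taken with respect to $\vol$.

We grade $\cS=\cS_+\oplus\cS_-$ by $\Gamma\doteq\gamma_*\ep$, with projections $\Pi_\pm$.
The words even and odd, applied to operators, refer to this grading. The fibrewise trace
on $\cS$ is $\tr$, and $\str\doteq\tr(\Gamma\,\cdot)$. With $\gamma_0$ anti-Hermitian and
the spatial $\gamma_a$ Hermitian, the Dirac conjugate is
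$\bar\psi\doteq\psi^*i\gamma_0$. Formal adjoints for the pairing $\int\bar\psi\psi'$ are
denoted by $\dagger$. Thus $\gamma_\mu^\dagger=-\gamma_\mu$ and $\Pi_\pm^\dagger=\Pi_\mp$.

\subsection{On the dynamics and its infinitesimal symmetries}

\begin{definition}
A {\bf chiral multiplet} is a section $\psi$ of $\cS_+$. Its equation of motion is
$D\psi=0$, where $D\doteq-\ns+\Phi$.
\end{definition}

\begin{remark}
A single Weyl field corresponds to $V_+=\bC$, $V_-=0$. The Dirac field of mass $m$
corresponds to $V_+=V_-=\bC$ and
$\Phi=\left(\begin{smallmatrix}0&m\\m&0\end{smallmatrix}\right)$, in which case
$\cS_+\simeq S$.
\end{remark}

The operator $D$ is odd and $D^\dagger=D$. It is convenient to introduce
\[
Q\doteq D\ep=c^\mu\nabla_\mu+\Phi\ep,\qquad c^\mu\doteq-\gamma^\mu\ep .
\]
Then $Q$ is odd, $Q^\dagger=\ep Q\ep$ and $-\ep Q=\ns+\Phi$. By the Lichnerowicz formula,
\begin{equation}\label{P}
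P\doteq Q^2=\nabla^\mu\nabla_\mu+\cE,\qquad
\cE=\tfrac12\gamma^\mu\gamma^\nu F_{\mu\nu}+\gamma^\mu(\nabla_\mu\Phi)-\Phi^2-\tfrac14R .
\end{equation}

An infinitesimal gauge transformation is a section $\alpha$ of the adjoint bundle, acting
on $E$. A vector field $\xi$ acts by the spinorial Lie derivative on half-densities,
\begin{equation}\label{X}
X_\xi\doteq Z_\xi+\tfrac14\vt_{\mu\nu}\gamma^\mu\gamma^\nu,\qquad
Z_\xi\doteq\xi^\mu\nabla_\mu+\tfrac12(\nabla_\mu\xi^\mu),\qquad
\vt_{\mu\nu}\doteq\nabla_{[\mu}\xi_{\nu]},
\end{equation}
where (anti)symmetrisation is idempotent. For a symmetric tensor $f$ we put
\[
B_f\doteq-f^{\mu\nu}\gamma_\mu\nabla_\nu-\tfrac12(\nabla_\nu f^{\mu\nu})\gamma_\mu .
\]
The following identities are standard, {\it cf.}\ \cite{BG}. We verify them to fix the
signs.

\begin{lemma}\label{comm}
With $f_{\mu\nu}=\nabla_{(\mu}\xi_{\nu)}$ one has
\begin{gather}
[D,\alpha]=-\gamma^\mu(\nabla_\mu\alpha)+[\Phi,\alpha],\qquad
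[D,X_\xi]=B_f-\gamma^\mu F_{\mu\nu}\xi^\nu-\xi^\nu(\nabla_\nu\Phi),\label{DX}\\
X_\xi=\tfrac12Z_\xi+\tfrac14\{Q,\xi_\mu c^\mu\}.\label{XZ}
\end{gather}
\end{lemma}

\begin{proof}
The first identity is immediate. For the second, using
$\nabla_{[\rho}\vt_{\mu\nu]}=0$,
\begin{align*}
[\ns,Z_\xi]&=(\nabla_\mu\xi_\nu)\gamma^\mu\nabla^\nu+\gamma^\mu F_{\mu\nu}\xi^\nu
 +\tfrac12\gamma^\nu\left(R_{\mu\nu}\xi^\mu+\nabla_\nu\nabla_\mu\xi^\mu\right),\\
[\ns,\tfrac14\vt_{\mu\nu}\gamma^\mu\gamma^\nu]&=-\vt_{\mu\nu}\gamma^\mu\nabla^\nu
 +\tfrac12\gamma^\nu(\nabla^\mu\vt_{\mu\nu}).
\end{align*}
The last bracket in the first line equals $\nabla^\mu\nabla_\nu\xi_\mu$, and
$\nabla_\nu\xi_\mu+\vt_{\mu\nu}=f_{\mu\nu}$. Hence
$[\ns,X_\xi]=-B_f+\gamma^\mu F_{\mu\nu}\xi^\nu$, while
$[\Phi,X_\xi]=-\xi^\nu(\nabla_\nu\Phi)$. Finally, $\Phi\ep$ anticommutes with $c^\mu$, so
$\{Q,\xi_\mu c^\mu\}=\{\ns,\xi_\mu\gamma^\mu\}=2Z_\xi+\vt_{\mu\nu}\gamma^\mu\gamma^\nu$.
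This is \eqref{XZ}.
\end{proof}

\section{Chiral fermions: the quantum setting}\label{quantum}

\subsection{Formal kernels and Hadamard coefficients}

A kernel $b(x,y):\cS_y\to\cS_x$ is always considered near the diagonal. We write $[b]$
for its restriction to the diagonal, we prime the indices which refer to $y$, and we set
$b^\dagger(x,y)\doteq b(y,x)^\dagger$. For a differential operator $B$, the products $Bb$
and $bB$ are the kernels of the operator compositions. For instance,
$bQ=-\nabla_{\mu'}b\,c^{\mu'}+b\,\Phi\ep$. We put
\[
\Tr b\doteq\int_M\tr[b],\qquad \Str b\doteq\Tr(\Gamma b).
\]
If the jet of $b$ along the diagonal has compact support, then
\begin{equation}\label{cyc}
\Tr(Bb)=\Tr(bB).
\end{equation}
This is clear when $B$ has order zero. For $B=v^\mu\nabla_\mu$, Synge's rule
$\nabla_\mu[b]=[\nabla_\mu b]+[\nabla_{\mu'}b]$ shows that the two integrands differ by
$\nabla_\mu(v^\mu\tr[b])$. The general case follows by composition.

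Let $\sigma$ be half the signed squared geodesic distance, with derivatives
$\sigma_\mu$, $\sigma_{\mu'}$, and let $q_t\doteq(4\pi t)^{-\ell}e^{-\sigma/2t}$. A
{\bf formal kernel} is a formal series $\cK=q_t\sum_{j\ge j_0}t^jb_j$ with smooth kernels
$b_j$. Differential operators and $\partial_t$ act on it by the Leibniz rule, and
\eqref{cyc} holds order by order in $t$. No convergence in $t$ is ever needed. From
$\sigma^\mu\sigma_\mu=2\sigma$ one finds
\begin{equation}\label{transport}
(\partial_t-P)\cK=q_t\sum_jt^{j-1}
\Big\{\big(\sigma^\mu\nabla_\mu+\tfrac12(\Box\sigma-n)+j\big)b_j-Pb_{j-1}\Big\}.
\end{equation}
In normal coordinates centred at $y$ and in a radially parallel frame, the operator
acting on $b_j$ is $\Delta^{1/2}(x^a\partial_a+j)\Delta^{-1/2}$, where
$\Delta=1+O(|x|^2)$ is the Van Vleck--Morette determinant. This gives the following
uniqueness property, both for smooth coefficients and for their infinite jets along the
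diagonal:
\begin{equation}\label{unique}
(\partial_t-P)\cK=0,\quad b_j=0\ \text{ for }j<0,\quad[b_0]=0
\qquad\Longrightarrow\qquad\cK=0 .
\end{equation}
It also gives the unique solution
\[
K=q_t\sum_{j\ge0}t^ja_j,\qquad(\partial_t-P)K=0,\qquad[a_0]=1 .
\]
Up to normalisation, the $a_j$ are the Hadamard coefficients of $P$
\cite[Chapter 2]{BGP}. They are even and locally covariant. The coefficient $a_0$ is
$\Delta^{1/2}$ times the parallel transport, so that
$[\nabla_\mu a_0]=[\nabla_{\mu'}a_0]=0$.

For constant mass, the first identity of the next lemma is a form of a result of Zahn
\cite[Section 4]{Z2}. The second is a case of the symmetry theorem in \cite{Ka}.

\begin{lemma}\label{QK}
$QK=KQ$ and $K^\dagger=\ep K\ep$. In particular, $KP=PK=\partial_tK$.
\end{lemma}

\begin{proof}
The formal kernel $QK-KQ$ is annihilated by $\partial_t-P$. With $a_{-1}=0$, its
coefficients are
\[
b_j=Qa_j-a_jQ-\tfrac12\big(\sigma_\mu c^\mu a_{j+1}+a_{j+1}\sigma_{\mu'}c^{\mu'}\big),
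\qquad j\ge-1 .
\]
Since $c$ is parallel and $\sigma^\mu$ is the parallel transport of $-\sigma^{\mu'}$, we
have $b_{-1}=0$. The coincidence limits of $a_0$ and of its first derivatives give
$[b_0]=0$. Thus \eqref{unique} applies. It follows that
$\partial_tK^\dagger=(KP)^\dagger=\ep P\ep K^\dagger$, and \eqref{unique} applied to
$\ep K^\dagger\ep-K$ gives the second identity.
\end{proof}

\subsection{Hadamard states and point splitting}

We pass from formal kernels to distributions by a termwise version of the proper-time
integral; see \cite{HM} for the relation between the two expansions in the scalar case.
Fix a length $\lambda$, let $h_k\doteq1+\frac12+\dots+\frac1k$ and $h_0\doteq0$, and
define on $\bC\setminus(-\infty,0]$
\[
u_k(z)\doteq\begin{cases}(-k-1)!\,(z/2)^k,&k<0,\\[3pt]
\dfrac{(-z/2)^k}{k!}\Big(h_k-\ln\dfrac z{\lambda^2}\Big),&k\ge0 .\end{cases}
\]
A direct computation gives
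\begin{equation}\label{urec}
u_k'=-\tfrac12u_{k-1},\qquad
ku_k+\tfrac z2u_{k-1}=\begin{cases}0,&k<0,\\(-z/2)^k/k!,&k\ge0.\end{cases}
\end{equation}
Let $u_k(\sigma_+)$ be the Wightman boundary value. That is, for $x=\exp_yv$ we evaluate
$u_k$ at $\frac12g_y(v-iw,v-iw)$ and let the future timelike vector $w$ tend to zero.
Being identities between holomorphic functions, \eqref{urec} and the chain rule pass to
these boundary values. For $k\ge1$, $u_k(\sigma_+)$ is of class $C^{k-1}$ and its
$(k-1)$-jet vanishes on the diagonal.

On finite formal kernels we define two linear maps. The first is
\[
\sI\big(e^{-\sigma/2t}\,t^{k-1}b\big)\doteq u_k(\sigma_+)\,b .
\]
The second, $\CT$, expands the exponential and takes the coefficient of $t^0$. By
\eqref{urec}, both commute with differential operators acting from either side, and
\begin{equation}\label{Idt}
\sI(\partial_t\cK)=\CT\cK .
\end{equation}
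For an infinite formal kernel, $\CT\cK$ still makes sense as a jet along the diagonal.

The quantum field $\psi$ generates the usual algebra of canonical anticommutation
relations \cite{DHP,Z2}. The two-point function
$\omega_2(x,y)\doteq\omega(\psi(x)\bar\psi(y))$ of a state satisfies
\[
\omega_2=\Pi_+\omega_2\Pi_-,\qquad D\omega_2=0=\omega_2D,\qquad\omega_2^\dagger=\omega_2 .
\]
Let $K_N$ be the truncation of $K$ to $j\le N$, and put
\[
H_N\doteq(\ns+\Phi)\,\sI(K_N)\,\Pi_-=-\ep\,\sI(QK_N)\,\Pi_- .
\]

\begin{definition}
A state $\omega$ is a {\bf Hadamard state} if, for every $r$, the kernel $\omega_2-H_N$
is of class $C^r$ near the diagonal for all large $N$. Its $r$-jet along the diagonal is
then independent of $N$ for large $N$. We call $W$ the resulting infinite jet.
\end{definition}

\begin{remark}
This is the customary local Hadamard condition, since the numbers $h_k$ contribute only
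smooth terms. For its microlocal form and for the existence of such states, see
\cite{SV,Z1,IS}. The customary parametrix has no $h_k$. We write $\sI^\circ$ for the map
obtained by deleting them, and $W^\circ$ for the jet obtained by subtracting
\begin{equation}\label{Hcirc}
H_N^\circ\doteq-\tfrac12\ep\big(Q\,\sI^\circ(K_N)+\sI^\circ(K_N)\,Q\big)\Pi_-
\end{equation}
in place of $H_N$. The symmetric form of \eqref{Hcirc} is that of \cite{Z2}.
\end{remark}

The advantage of $W$ is that its failure to solve the field equations is very simple.

\begin{proposition}\label{DW}
For every Hadamard state, as jets along the diagonal,
\[
DW=(\CT K)\,\Pi_-,\qquad WD=\Pi_+\,\ep(\CT K)\ep,\qquad W^\dagger=W .
\]
\end{proposition}

\begin{proof}
The identities $PK=KP=\partial_tK$ and $QK=KQ$ hold for $K_N$ up to terms $q_tt^jb$ with
$j\ge N-1$. For large $N$, the images of such terms under $\sI$ do not affect a given
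finite jet. Up to them, \eqref{Idt} and $D=Q\ep$ give
\begin{align*}
DH_N&=-\sI(PK_N)\Pi_-=-(\CT K_N)\Pi_-,\\
H_ND&=-\ep\,\Pi_+\,\sI(K_NP)\,\ep=-\Pi_+\,\ep(\CT K_N)\ep .
\end{align*}
As $\omega_2$ solves both equations, the first two claims follow.

By lemma \ref{QK}, the odd formal kernel $\ep QK$ equals its adjoint, and hence so does
$\ep QK\Pi_-$. On spacelike separated pairs $u_k(\sigma_+)$ is a real symmetric function.
Such pairs form an open set whose closure contains the diagonal, so they determine the
jet $W$. Thus $W^\dagger=W$.
\end{proof}

For an odd, compactly supported differential operator $B$, the expectation value of the
Wick polynomial $\int:\!\bar\psi B\psi\!:$ is
\begin{equation}\label{wick}
\langle B\rangle\doteq-\Tr(BW).
\end{equation}
By proposition \ref{DW} and \eqref{cyc}, it is real if $B^\dagger=B$.

\section{The stress-energy tensor of chiral fermions}\label{stress}

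\subsection{The classical tensor}

The stress-energy tensor, the current and the Yukawa density are
\[
T_{\mu\nu}=\tfrac12\big(\nabla_{(\mu}\bar\psi\,\gamma_{\nu)}\psi
-\bar\psi\gamma_{(\mu}\nabla_{\nu)}\psi\big),\qquad
J^\mu(\alpha)=\bar\psi\gamma^\mu\alpha\psi,\qquad Y(\phi)=\bar\psi\phi\psi,
\]
where $\phi$ is a Hermitian endomorphism of $E$ anticommuting with $\ep$. Notice that
$\int f^{\mu\nu}T_{\mu\nu}=\int\bar\psi B_f\psi$. The symmetrised Lagrangian is
$L=T^\mu{}_\mu+Y(\Phi)$. We introduce
\begin{align}
\mathcal T_\nu&\doteq\nabla^\mu T_{\mu\nu}+J^\mu(F_{\mu\nu})+Y(\nabla_\nu\Phi),\label{calT}\\
\mathcal J(\alpha)&\doteq(\nabla_\mu J^\mu)(\alpha)+Y([\Phi,\alpha]).\label{calJ}
\end{align}
For compactly supported $\xi$, $\alpha$ and a test function $\chi$, lemma \ref{comm} and
an integration by parts give
\begin{equation}\label{smear}
\int\bar\psi[D,X_\xi]\psi=-\int\xi^\nu\mathcal T_\nu,\quad
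\int\bar\psi[D,\alpha]\psi=\int\mathcal J(\alpha),\quad
\tfrac12\int\bar\psi\{D,\chi\}\psi=\int\chi L .
\end{equation}
Hence $\mathcal T$, $\mathcal J$ and $L$ vanish on solutions. We say that $T$ is
{\bf conserved} if $\mathcal T=0$, and that $J$ is conserved if $\mathcal J=0$. The last
two terms in \eqref{calT} are the forces exerted by the external fields. They are absent
when $F=0$ and $\nabla\Phi=0$.

\subsection{The quantum tensor: the requirements}

From now on the same letters denote the expectation values \eqref{wick} in a Hadamard
state, that is,
\begin{equation}\label{TJY}
T_{\mu\nu}=\tfrac12\tr\big(\gamma_{(\mu}[\nabla_{\nu)}W-\nabla_{\nu')}W]\big),\quad
J^\mu(\alpha)=-\tr(\gamma^\mu\alpha[W]),\quad Y(\phi)=-\tr(\phi[W]).
\end{equation}
The identities \eqref{smear} do not use the field equation. They therefore remain true
with $\langle B\rangle$ in place of $\int\bar\psi B\psi$. A superscript $\circ$ will mean
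that $W^\circ$ is used in place of $W$.

In the present setting, the axioms of Wald \cite{Wald} which are used in \cite{DHP} ask
the following of a prescription for $(T,J,Y)$.
\begin{enumerate}
\item The difference of its values in two Hadamard states is given by \eqref{TJY}, with
$W$ replaced by the difference of the two-point functions.
\item It is compatible with the pull-back of states and tensors along embeddings.
\item $T$ is conserved.
\item For a given constant $\Phi$ and the trivial connection, $T$ vanishes in the
Minkowski vacuum.
\end{enumerate}
Two prescriptions which obey the first two axioms differ by a state-independent, locally
covariant term. We allow the most general such term.

\begin{definition}\label{ren}
A {\bf finite renormalisation} assigns to each background smooth fields
$(\delta T,\delta J,\delta Y)$ of the same tensorial type as $(T,J,Y)$, with $\delta T$
symmetric, compatibly with pull-backs along embeddings. Nothing else is assumed about
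their dependence on the background.
\end{definition}

\subsection{The quantum tensor: its anomalies and the criterion for conservation}

Let $\hat A(X)\doteq\det^{1/2}\big(\frac{X/2}{\sinh(X/2)}\big)$. For
$X\in\mathfrak{so}(1,n-1)$ and $\alpha\in\fg$, the {\bf anomaly polynomial} is the part
of $\hat A(iX/2\pi)\str_Ve^{i\alpha/2\pi}$ which is homogeneous of degree $\ell+1$:
\begin{equation}\label{poly}
\cP(X,\alpha)\doteq\sum_{2p+r=\ell+1}\hat A_p(X)\,\frac{\kappa_r(\alpha)}{(2\pi)^r\,r!},
\qquad\kappa_r(\alpha)\doteq\tr_{V_+}(i\alpha)^r-\tr_{V_-}(i\alpha)^r .
\end{equation}
Here $\hat A_p$ has degree $2p$, with $\hat A_0=1$ and
$\hat A_1(X)=\tr X^2/192\pi^2$. The polynomial $\cP$ is real and invariant. Let
$\sR^a{}_b\doteq\frac12R^a{}_{bcd}\,e^c\wedge e^d$ and
$\sF\doteq\frac12F_{ab}\,e^a\wedge e^b$. We define an antisymmetric tensor $\Sigma$ and a
linear form $\cG$ by requiring, for all antisymmetric $\vt$ and all $\alpha$,
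\begin{equation}\label{SigmaG}
\big(\Sigma^{\mu\nu}\vt_{\mu\nu}+\cG(\alpha)\big)\vol\doteq
2\pi\,\frac d{ds}\Big|_{s=0}\cP(\sR+s\vt,\sF+s\alpha).
\end{equation}
On the right, $\vt$ stands for the matrix $\vt^a{}_b$. Neither $\Sigma$ nor $\cG$
contains $\Phi$.

\begin{theorem}\label{main}
Let $n=2\ell\ge2$, let $G$ and $V_\pm$ be arbitrary, and define $(T,J,Y)$ by \eqref{TJY}.
\begin{enumerate}
\item[(a)] These fields are real and satisfy axioms 1 and 2. Axiom 4 holds for exactly
one $\lambda$ if $\Phi\neq0$, and for all $\lambda$ if $\Phi=0$. In terms of the
customary parametrix, $J=J^\circ$, $Y=Y^\circ$ and
\begin{equation}\label{cn}
T_{\mu\nu}=T^\circ_{\mu\nu}-\frac1{n+2}\,g_{\mu\nu}L^\circ .
\end{equation}
\item[(b)] On every background and in every Hadamard state,
\begin{align}
\nabla^\mu T_{\mu\nu}+J^\mu(F_{\mu\nu})+Y(\nabla_\nu\Phi)&=-\nabla^\mu\Sigma_{\mu\nu},
\label{anT}\\
(\nabla_\mu J^\mu)(\alpha)+Y([\Phi,\alpha])&=-\cG(\alpha),\label{anJ}\\
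T^\mu{}_\mu+Y(\Phi)&=\cA\doteq-\frac{\tr[a_\ell]}{2(4\pi)^\ell}.\label{anTr}
\end{align}
The trace anomaly $\cA$ is real and does not depend on the orientation. For $\Phi=0$ it
is half that of a massless Dirac field in the representation $V_+\oplus V_-$.
\item[(c)] The following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is conserved on all backgrounds;
\item[(ii)] $T$ is conserved on all backgrounds after some finite renormalisation;
\item[(iii)] $\kappa_r=0$ on $\fg$ for all $r\ge0$ in the list $\ell-1,\ell-3,\dots$
\end{enumerate}
\item[(d)] The same equivalence holds for $J$, with (iii) replaced by: $\kappa_r=0$ on
$\fg$ for all $r\ge1$ in the list $\ell+1,\ell-1,\dots$
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (b). Let $X$ be either $X_\xi$ or $\alpha$, with compact support. It
commutes with $\ep$ and with $\Gamma$. By \eqref{cyc} and proposition \ref{DW},
\[
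\langle[D,X]\rangle=\Tr\big(X(DW-WD)\big)
=\CT\Tr\big(XK\Pi_--X\Pi_+\ep K\ep\big)=-\CT\Str(XK).
\]
Proposition \ref{super} of the appendix evaluates these supertraces:
\[
\CT\Str(X_\xi K)=\int\Sigma^{\mu\nu}\nabla_\mu\xi_\nu,\qquad
\CT\Str(\alpha K)=\int\cG(\alpha).
\]
Comparison with \eqref{smear} gives \eqref{anT} and \eqref{anJ}. In the same way,
\[
\int\chi L=-\tfrac12\Tr\big(\chi(DW+WD)\big)=-\tfrac12\CT\Tr(\chi K)=\int\chi\cA,
\]
which is \eqref{anTr}. Here the two projections add up to the identity, so that
$\gamma_*$ drops out. The function $\cA$ is real by lemma \ref{QK}. By \eqref{P} and
\eqref{transport}, $[a_\ell]$ is computed in the Clifford algebra tensored with
$\mathrm{End}\,E$, with no use of the orientation, and the spinor trace is $2^\ell$ times
the scalar Clifford component. Hence $\cA$ does not depend on the orientation. A massless
Dirac field in the representation $V$ is described by two copies of $V$, which doubles
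the trace.

We turn to (a). Reality follows from \eqref{wick}. Axioms 1 and 2 hold because $H_N$ is
state-independent and locally covariant. Put $b\doteq(4\pi)^{-\ell}a_\ell$. For large $N$,
\[
\sI^\circ(K_N)-\sI(K_N)=\tfrac12\sigma b+O(\sigma^2).
\]
By lemma \ref{QK}, $H_N$ may be written in the symmetric form \eqref{Hcirc}, with $\sI$
in place of $\sI^\circ$, without changing $W$. Therefore, up to terms which vanish to
second order on the diagonal,
\[
W-W^\circ=\tfrac14\big(\sigma_\mu\gamma^\mu b-\ep b\ep\,\sigma_{\mu'}\gamma^{\mu'}\big)\Pi_- .
\]
This vanishes on the diagonal, whence $J=J^\circ$ and $Y=Y^\circ$. Moreover
\[
[\nabla_\nu(W-W^\circ)]=-[\nabla_{\nu'}(W-W^\circ)]
=\tfrac14\big(\gamma_\nu[b]+\ep[b]\ep\gamma_\nu\big)\Pi_-,
\]
so that
\begin{equation}\label{TT}
T^\circ_{\mu\nu}-T_{\mu\nu}=-\tfrac14g_{\mu\nu}\big(\tr([b]\Pi_-)+\tr([b]\Pi_+)\big)
=\tfrac12g_{\mu\nu}\cA .
\end{equation}
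With \eqref{anTr} we obtain $L^\circ=\frac{n+2}2\cA$, and \eqref{cn} follows.

In the Minkowski vacuum, Poincar\'e invariance gives $T_{\mu\nu}=\rho\,g_{\mu\nu}$ with
$\rho$ constant, and $a_j=(-\Phi^2)^j/j!$. If $\Phi=0$, then $\rho=0$ by \eqref{anTr}. In
general,
\[
\frac{\partial H_N}{\partial\ln\lambda^2}=(4\pi)^{-\ell}(\ns+\Phi)
\big(a_{\ell-1}-\tfrac12\sigma a_\ell+O(\sigma^2)\big)\Pi_-,\qquad\text{so}\qquad
\frac{\partial\rho}{\partial\ln\lambda^2}=\tfrac12\tr(b\,\Pi_-).
\]
This is a non-zero multiple of $\tr_V\Phi^{n}$, independent of $\lambda$. For
$\Phi\neq0$, therefore, $\rho$ has exactly one zero.

It remains to prove (c) and (d). Only the terms of \eqref{poly} with $p\ge1$ contribute
to $\Sigma$, and only those with $r\ge1$ contribute to $\cG$. Thus (iii) implies (i) in
both cases, and (i) trivially implies (ii). If (ii) holds, then by (b) we have, on all
backgrounds with $\Phi=0$,
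\begin{align}
\nabla^\mu\delta T_{\mu\nu}+\delta J^\mu(F_{\mu\nu})&=\nabla^\mu\Sigma_{\mu\nu}
&&\text{in case (c),}\label{cT}\\
\nabla_\mu\delta J^\mu&=\cG&&\text{in case (d).}\label{cJ}
\end{align}
Proposition \ref{nogo} of the appendix shows that each equation forces the corresponding
condition (iii).
\end{proof}

\begin{remark}
For the Dirac field in four dimensions, \eqref{cn} gives the constant $-\frac16$ of
\cite{DHP}. The one-sided parametrix used there leads to the same tensor, because the two
traces in \eqref{TT} are then equal. The Hadamard coefficient $V_1$ of \cite{DHP} is
$a_2/4$ on $S$, so \eqref{anTr} becomes $\cA=-\tr_S[V_1]/4\pi^2$, as in the proof of their
theorem. For one Weyl field we get half of this, in agreement with \cite{FZ}.
\end{remark}

\begin{remark}
If $G$ is trivial, only $\kappa_0=\dim V_+-\dim V_-$ can be non-zero. Wald's axioms can
then be met if and only if $n$ is divisible by four or the two chiralities occur equally
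often. For $n=4$ and general $G$, the condition in (c) is $\kappa_1=0$ and the one in (d)
is $\kappa_1=\kappa_3=0$. A generation of the Standard Model satisfies both. For its
fermions, \eqref{cn} and the current are thus conserved in arbitrary gravitational, gauge
and Higgs backgrounds, with no further counterterm.
\end{remark}

\section{Conclusions and outlook}

For the free chiral multiplets considered here, theorem \ref{main} decides in every even
dimension whether a conserved, locally covariant stress-energy tensor exists, and it
provides one whenever it does. The gravitational, gauge and trace anomalies all come from
the two equations of proposition \ref{DW}. Their difference gives a supertrace, which is
a derivative of the anomaly polynomial. Their sum gives an ordinary trace, which does not
see the chirality.

We have not discussed interactions or global anomalies. Also, \eqref{anTr} is the trace
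of the specific tensor \eqref{cn}; it changes in the usual way if a conserved local tensor
is added. A natural next question is whether the conditions in (c) and (d) also suffice
for the Ward identities of time-ordered products, and hence for conservation in
perturbatively interacting chiral theories.

\appendix
\section{Technical tools and computations}

\subsection{On the variation of the formal kernel}

Let $\xi$ be a compactly supported vector field and let $s$ be a commuting variable with
$s^2=0$. We deform the connection, but not the potential:
\[
\nabla^s_\mu\doteq\nabla_\mu+s\xi_\mu,\qquad
P^s\doteq g^{\mu\nu}\nabla^s_\mu\nabla^s_\nu+\cE=P+2sZ_\xi .
\]
Let $K^s=K+s\dot K$ be the formal kernel of $P^s$, with coefficients
$a_j^s=a_j+s\dot a_j$. Absorbing $\xi$ into a connection is the device used in the path
integral of \cite{AGW}. Since there is no heat semigroup in Lorentzian signature, we need
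an algebraic substitute for Duhamel's formula.

\begin{lemma}\label{duhamel}
The $[\dot a_j]$ have compact support, and $\Str\dot K=2t\Str(Z_\xi K)$.
\end{lemma}

\begin{proof}
Put $B_0\doteq2Z_\xi$ and $B_{k+1}\doteq[P,B_k]$. As the principal symbol of $P$ is
scalar, $B_k$ has order at most $k+1$. We claim that, as jets along the diagonal,
\begin{equation}\label{series}
\dot K=\sum_{k\ge0}\frac{t^{k+1}}{(k+1)!}\,B_kK .
\end{equation}
Give weight $2$ to $t$, and weight $1$ to each order of vanishing on the diagonal. The
operator $q_t^{-1}\nabla_\mu q_t=\nabla_\mu-\sigma_\mu/2t$ lowers both the weight and the
power of $t$ by at most one. Hence $t^{k+1}B_kK=q_t\sum_{j\ge0}t^jb_{k,j}$, where
$b_{k,j}$ vanishes on the diagonal to order at least $k+1-2j$. Each finite jet of each
coefficient on the right of \eqref{series} is therefore a finite sum, and the coefficient
with $j=0$ vanishes on the diagonal. Furthermore,
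\[
(\partial_t-P)\frac{t^{k+1}}{(k+1)!}B_kK
=\frac{t^k}{k!}B_kK-\frac{t^{k+1}}{(k+1)!}B_{k+1}K,
\]
so $\partial_t-P$ maps the right-hand side of \eqref{series} to $B_0K$. We also have
$(\partial_t-P)\dot K=B_0K$ and $[\dot a_0]=0$. Thus \eqref{series} follows from
\eqref{unique}.

All $B_k$ are supported in the support of $\xi$. Since $P$ is even, \eqref{cyc} and lemma
\ref{QK} give $\Str(PB_kK)=\Str(B_kKP)=\Str(B_kPK)$. Only the term $k=0$ of
\eqref{series} therefore contributes to the supertrace.
\end{proof}

\subsection{On the supertraces of the Hadamard coefficients}

We shall use Getzler's filtration \cite{Ge} and Mehler's formula. The latter is needed in
the following algebraic form \cite[Section 4.2]{BGV}. Let $\mathsf X_{ab}$ be an
antisymmetric matrix and $\sF$ a square matrix, both with entries in a finite-dimensional
commutative complex algebra, and let
\[
P_0=\eta^{ab}\big(\partial_a-\tfrac14\mathsf X_{ac}x^c\big)
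\big(\partial_b-\tfrac14\mathsf X_{bd}x^d\big)+\sF .
\]
Then the solution of $\bar a_0=1$, $(x^a\partial_a+j)\bar a_j=P_0\bar a_{j-1}$ satisfies
\begin{equation}\label{mehler}
\sum_jt^j\,\bar a_j(0)=\hat A(t\mathsf X)\,e^{t\sF},
\end{equation}
where one index of $\mathsf X$ is raised with $\eta$. The cited statement is for the
Euclidean metric. As it concerns formal series over $\bC$, the substitution
$x^0\mapsto ix^0$ gives it for the Minkowski metric $\eta$.

\begin{proposition}\label{super}
For compactly supported $\xi$ and $\alpha$, and for any $\Phi$,
\[
\CT\Str(X_\xi K)=\int\Sigma^{\mu\nu}\nabla_\mu\xi_\nu,\qquad
\CT\Str(\alpha K)=\int\cG(\alpha).
\]
\end{proposition}

\begin{proof}
Fix $y$ and normal coordinates $x^a$ centred at $y$. Trivialise $TM$ by radial parallel
transport, and $\cS$ by radial parallel transport for $\nabla^s$. The frame matrices
$\gamma^a$ are then constant. We expand all functions in Taylor series at $x=0$. To a
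monomial
\[
x^I\partial^J\,\gamma^{a_1}\cdots\gamma^{a_p}\,s^e\otimes A,\qquad
a_1<\dots<a_p,\quad e\in\{0,1\},\quad A\in\mathrm{End}\,E_y,
\]
we assign the degree $|J|-|I|+p+2e$. This defines a filtration which is compatible with
products. In the associated graded algebra, $\gamma^a$ becomes exterior multiplication by
$e^a$.

The curvature of $\nabla^s$ is
$\Omega_{ab}=\frac14R_{abcd}\gamma^c\gamma^d+F_{ab}+2s\vt_{ab}$, with $\vt$ as in
\eqref{X}. In the radial gauge,
$\nabla^s_a=\partial_a-\frac12\Omega_{ab}(y)x^b+O(|x|^2)$. The Taylor coefficients of the
remainder have degree at most $2$, so the remainder has degree at most $0$. Hence
$\nabla^s_a$ has degree $1$ and leading part
\[
\partial_a-\tfrac14(\sR+4s\vt)_{ab}\,x^b .
\]
By \eqref{P}, $\cE$ has degree $2$ and leading part $\sF$; the terms containing $\Phi$
have degree at most $1$. Moreover, $g^{ab}=\eta^{ab}+O(|x|^2)$ and the Christoffel symbols
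are $O(|x|)$. Thus $P^s$ has degree $2$, and its leading part is $P_0$ with
$\mathsf X=\sR+4s\vt$, all tensors being evaluated at $y$.

The transport equations \eqref{transport} read
\[
a_0^s=\Delta^{1/2},\qquad
a^s_j=\Delta^{1/2}(x^a\partial_a+j)^{-1}\Delta^{-1/2}P^sa^s_{j-1}\quad(j\ge1).
\]
The operator $(x^a\partial_a+j)^{-1}$ multiplies each monomial by a number, and
$\Delta^{\pm1/2}$ has leading part $1$. By induction, $a^s_j$ has degree at most $2j$,
and its part of degree $2j$ is $\bar a_j$. We denote by $\{\cdot\}_j$ the homogeneous part
of degree $j$ of a power series. By \eqref{mehler}, the part of degree $2j$ of $[a_j^s]$
is
\[
\big\{\hat A(\sR+4s\vt)\,e^{\sF}\big\}_j .
\]
For $j=\ell$ and $s=0$ this is the component of $[a_\ell]$ of Clifford degree $n$. For
$j=\ell+1$, its coefficient of $s$ is the component of $[\dot a_{\ell+1}]$ of Clifford
degree $n$.

The supertrace sees only Clifford degree $n$, and \eqref{chir} gives
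$\str(\gamma^0\cdots\gamma^{n-1}\otimes A)=2^\ell i^{\ell+1}\str_VA$. Since
$(4\pi)^{-\ell}2^\ell i^{\ell+1}=2\pi(i/2\pi)^{\ell+1}$, we find from \eqref{SigmaG}
\begin{align}
(4\pi)^{-\ell}\str(\alpha[a_\ell])\,\vol
&=2\pi\,\tfrac d{ds}\big|_{0}\cP(\sR,\sF+s\alpha)=\cG(\alpha)\,\vol,\label{s1}\\
(4\pi)^{-\ell}\str[\dot a_{\ell+1}]\,\vol
&=2\pi\,\tfrac d{ds}\big|_{0}\cP(\sR+4s\vt,\sF)=4\Sigma^{\mu\nu}\vt_{\mu\nu}\,\vol .\label{s2}
\end{align}
Equation \eqref{s1} is the claim for $\alpha$. Equation \eqref{s2} and the coefficient of
$t^1$ in lemma \ref{duhamel} give
\[
\CT\Str(Z_\xi K)=2\int\Sigma^{\mu\nu}\vt_{\mu\nu}.
\]
Finally, $Q$ is odd, so \eqref{cyc} and lemma \ref{QK} yield
\[
\Str(Q\,\xi_\mu c^\mu K)=-\Str(\xi_\mu c^\mu KQ)=-\Str(\xi_\mu c^\mu QK).
\]
The anticommutator in \eqref{XZ} therefore does not contribute, and
$\Str(X_\xi K)=\frac12\Str(Z_\xi K)$.
\end{proof}

\subsection{On the backgrounds which detect the anomalies}

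The first part of the next proof combines two ideas from the physics literature. One is
the reduction to two dimensions along a compact factor of non-zero index \cite{AGW}. The
other is the link between the two-dimensional anomaly and the Hawking flux \cite{RW}. We
use backgrounds on which symmetry alone controls the unknown counterterm where it
matters, and this is why no assumption on its form is needed.

\begin{proposition}\label{nogo}
If a finite renormalisation satisfies \eqref{cT} on all backgrounds with $\Phi=0$, then
$\kappa_r=0$ whenever $r=\ell-1-2p\ge0$ with $p\ge0$. If it satisfies \eqref{cJ} on all
such backgrounds, then $\kappa_r=0$ whenever $r=\ell+1-2p\ge1$ with $p\ge0$.
\end{proposition}

\begin{proof}
Every element of $\fg$ lies in the Lie algebra of a maximal torus, in which the solutions
of $\exp(2\pi\alpha_0)=1$ form a lattice of full rank. As $\kappa_r$ is a polynomial, it
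suffices to prove $\kappa_r(\alpha_0)=0$ for such $\alpha_0$.

Let $N_{p,r}\doteq(K3)^p\times(T^2)^r$, which is a point if $p=r=0$. It is a closed spin
manifold, and the $K3$ surface has $\hat A$-genus $2$. Let $\varpi$ be the sum of area
forms of total area one on the $r$ tori. It is integral, so there is a circle bundle with
a connection of curvature $2\pi i\varpi$. The homomorphism
$e^{i\theta}\mapsto\exp(\theta\alpha_0)$ turns it into a $G$-bundle with
$\sF=2\pi\varpi\,\alpha_0$, on which $\alpha_0$ is a parallel section of the adjoint
bundle. By Chern--Weil theory, for any metric on $N_{p,r}$,
\begin{equation}\label{index}
\int_{N_{p,r}}\hat A(i\sR/2\pi)\,\str_Ve^{i\sF/2\pi}=2^p\,\kappa_r(\alpha_0).
\end{equation}

\emph{The stress-energy tensor.} Let $r=\ell-1-2p$, and let $g_N$ be a Riemannian metric
on $N=N_{p,r}$. We take
\[
M=\bR^2\times N,\qquad g=e^{2\varphi(z)}(-d\tau^2+dz^2)+g_N,
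\]
where $\varphi$ is smooth, $\varphi=0$ for $z\le0$ and $\varphi=z$ for $z\ge1$. The
$G$-bundle is pulled back from $N$. This spacetime is globally hyperbolic, being the
product of a globally hyperbolic surface and a compact Riemannian manifold. The first
factor has scalar curvature $R_1=-2e^{-2\varphi}\varphi''$, so it is flat for $z<0$ and
for $z>1$.

The vector field $\xi=\partial_\tau$ is Killing and $F_{\mu\nu}\xi^\nu=0$. Contracting
\eqref{cT} with $\xi$, and using the symmetry of $\delta T$, we get
\begin{equation}\label{flux}
\nabla_\mu U^\mu=\Sigma^{\mu\nu}\vt_{\mu\nu},\qquad
U^\mu\doteq(\Sigma^{\mu\nu}-\delta T^{\mu\nu})\xi_\nu .
\end{equation}
We shall integrate this over $\{0\le\tau\le1,\ -1\le z\le2\}\times N$.

The series $\hat A$ is multiplicative on block-diagonal matrices, and the curvature form
$\sR_1$ of the first factor has square zero. For any antisymmetric $\vt$ tangent to
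$\bR^2$, \eqref{SigmaG} therefore gives
\begin{equation}\label{factor}
\Sigma^{\mu\nu}\vt_{\mu\nu}\,\vol=\frac1{48\pi}\tr(\vt\,\sR_1)\wedge
\Big(\hat A(i\sR_N/2\pi)\,\str_Ve^{i\sF/2\pi}\Big)_{(n-2)\text{-form}} .
\end{equation}
For $\vt_{\mu\nu}=\nabla_\mu\xi_\nu$ we have
$\tr(\vt\,\sR_1)=-\frac12R_1\,d\xi^\flat=2\varphi'\varphi''\,d\tau\wedge dz$, whose
integral over the rectangle is $1$. By \eqref{index}, the right-hand side of \eqref{flux}
integrates to $2^p\kappa_r(\alpha_0)/48\pi$.

We show that the flux of $U$ through the boundary vanishes. Translations in $\tau$ are
automorphisms of the background. Hence $U$ is invariant under them, and the faces
$\tau=0$ and $\tau=1$ cancel. On the faces $z=-1$ and $z=2$ we have $\sR_1=0$, so
$\Sigma^{z\tau}=0$ by \eqref{factor}.

Now let $o\in\bR^2$ have $z=-1$ or $z=2$. A small double cone $O$ around $o$ is flat, and
small boosts about $o$ map it isometrically onto other double cones. Their products with
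the identity of $N$ lift to the spin structure and to the $G$-bundle. They are thus
embeddings of backgrounds $O\times N\to M$, as is the inclusion. By definition \ref{ren},
the $\bR^2$-block of $\delta T$ at each point of $\{o\}\times N$ is boost invariant. A
boost invariant symmetric tensor in two dimensions is a multiple of the metric, so
$\delta T^{z\tau}=0$. Hence $U^z=0$ on both faces, and $\kappa_r(\alpha_0)=0$.

\emph{The current.} We first extend $\delta J$ to data which satisfy all the conditions
on a background except global hyperbolicity. Every point has a neighbourhood which is
globally hyperbolic in its own right, and we evaluate $\delta J$ there. Let $O_1,O_2$ be
two such neighbourhoods. By strong causality there is a neighbourhood
$O'\subset O_1\cap O_2$ of the point which is causally convex in $O_1$, and a
neighbourhood $O\subset O'$ which is causally convex in $O_2$. Then $O$ is causally convex
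in $O'$, hence also in $O_1$. So $O$ embeds as a background in both $O_1$ and $O_2$, and
the two values of $\delta J$ agree on it. The extension is thus well defined and smooth,
and it still satisfies \eqref{cJ}. On a closed Lorentzian spin manifold $M$ with
$\alpha_0$ parallel, it follows that
\begin{equation}\label{closed}
\int_M\cG(\alpha_0)=\int_M\nabla_\mu\big(\delta J^\mu(\alpha_0)\big)=0 .
\end{equation}

Let $r=\ell+1-2p$. If $r\ge2$, take $M=N_{p,r-1}$. If $r=1$, then $p\ge1$, and we take
$N_{p,0}$ with one factor $K3$ replaced by its connected sum with twelve copies of
$S^1\times S^3$. This sum is spin, has $\hat A$-genus $2$ and has Euler characteristic
$24-2\cdot12=0$. In both cases $M$ is a closed spin $n$-manifold with vanishing Euler
characteristic. It therefore carries a time-oriented Lorentzian metric with a spin
structure. By \eqref{poly} and \eqref{SigmaG},
\[
\cG(\alpha_0)\,\vol=\sum_{\substack{2p'+r'=\ell+1\\ r'\ge1}}\kappa_{r'}(\alpha_0)\,
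\hat A_{p'}(\sR)\wedge\frac{\varpi^{r'-1}}{(r'-1)!}.
\]
The forms $\hat A_{p'}(\sR)$ represent the $\hat A$-classes of $TM$ whatever the signature
of the metric. These classes vanish for $p'>p$, and $\varpi^{r'-1}=0$ for $r'>r$. The
integral in \eqref{closed} is therefore $2^p\kappa_r(\alpha_0)$, and this must vanish.
\end{proof}

\end{document}
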